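\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\inid}{in}
\DeclareMathOperator{\Supp}{Supp}

\title{Multigraded generic initial ideals of non-maximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be the ideal of $t$-minors of an $m\times n$ matrix of variables, graded by rows, in characteristic zero. Its multigraded generic initial ideal is known for $t\leq 2$ and $t=\min\{m,n\}$, the cases in which it is radical. We give generators and primary decomposition of $\gin(I)$ for the submaximal minors of a square matrix and every term order, and for all the remaining $t$ when $m\leq 4$ or $n\leq 5$ and the term order is suitably chosen. These ideals are Cohen-Macaulay. We classify the triples $(m,n,t)$ for which the revlex generic initial ideal is Cohen-Macaulay, and show that the bound $n\leq 5$ is optimal for this property whatever the term order. For all $m,n,t$ we determine the minimal primary components of the lex generic initial ideals.
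\end{abstract}

\maketitle

\section*{Introduction}

An $m\times n$ matrix of linear forms $L$ is row graded if the entries of its $i$-th row have degree $e_i\in\ZZ^m$. The ideal $I_t(L)$ of its $t$-minors is then $\ZZ^m$-graded and has a multigraded generic initial ideal. Cartwright and Sturmfels \cite{CS} discovered that this ideal is radical for the $2$-minors of a matrix of variables $X$. Conca, De Negri, and Gorla proved the same for the $2$-minors and the maximal minors of any row graded matrix \cite{CDG1,CDG2}, and in \cite{CDG3} they found generators and prime decomposition in both cases. The last remark of \cite{CDG3} asks for the generic initial ideal in the remaining range $3\leq t<\min\{m,n\}$.

In this range $\gin(I_t(X))$ is never radical \cite[Corollary 3.10]{CDG4}, so the theory of Cartwright-Sturmfels ideals does not apply. Its radical and the lengths of its minimal components can be read off from the multidegree, computed in \cite{CDG4}, and the radical is Cohen-Macaulay by a theorem of Caminata, Cid-Ruiz, and Conca \cite{CCC}. Recent work such as \cite{T} looks for further determinantal ideals with radical generic initial ideal. To our knowledge, the ideal $\gin(I_t(X))$ itself has not been determined for any infinite family in this range.

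In Theorem~\ref{main} we give generators and primary decomposition of $\gin(I_t(L))$, and prove that it is Cohen-Macaulay, for the submaximal minors of square matrices, for the $3$-minors of $4\times n$ and $m\times 4$ matrices, and for the $3$-minors and $4$-minors of $m\times 5$ matrices. The square case holds for every term order, the others for a specified one. Except in the last family, $L$ may be any row graded matrix whose ideal of minors has the generic codimension. Together with \cite{CDG3}, this covers every $t$ for matrices of variables with at most four rows or at most five columns. In Theorem~\ref{sharp} we show that for the revlex order the Cohen-Macaulay property fails in every case other than the first two families, and that for each $n\geq 6$ there is a case in which it fails for all term orders. For arbitrary $m,n,t$, Theorem~\ref{components} gives the minimal primary components of the lex generic initial ideals. We do not determine the embedded components when they exist, so the general problem remains open.

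As in \cite{CS,CDG1}, we identify a Borel fixed ideal through its multidegree and its Hilbert series. These data no longer suffice, and the missing information comes from the finite schemes obtained by intersecting with general products of linear spaces.

\section{Preliminaries}\label{prelim}

Let $K$ be a field of characteristic zero. We may and do assume that it is algebraically closed. Let $X=(x_{ij})$ be an $m\times n$ matrix of variables and $S=K[X]$, with $\deg x_{ij}=e_i$. All term orders satisfy $x_{i1}>\dots>x_{in}$. For a $\ZZ^m$-graded ideal $I$ one sets $\gin_\tau(I)=\inid_\tau(g(I))$ with $g\in\GL_n(K)^m$ general. This ideal is Borel fixed: a monomial in it stays in it if a factor $x_{ij}$ is replaced by $x_{ij'}$ with $j'<j$. Its associated primes have the form
$$P_b=(x_{ij} : 1\leq i\leq m,\ 1\leq j\leq b_i),\qquad b\in\NN^m.$$
Fix $2\leq t\leq\min\{m,n\}$ and set
$$r=t-1,\quad p=m-r,\quad k=n-r,\quad N=pk,\quad D=mn-N=r(m+k),$$
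$$\BB=\{b\in\{0,\dots,k\}^m : |b|=N\},\qquad J=\bigcap_{b\in\BB}P_b.$$
For $b\in\BB$ let $\kappa_b>0$ be the number of semistandard tableaux of shape $(k^p)$ and content $b$. It is also the number of those of shape $(k^r)$ and content $(k-b_1,\dots,k-b_m)$. We use the following known facts.

\begin{itemize}
\item[(F1)] (Lascoux, see \cite[Section 6.1]{W}.) Let $F$ be the minimal free resolution of $S/I_t(X)$ and let $S(-a)$ be a summand of $F_j$, $j\geq1$. Then $a$ is the content of a semistandard tableau with entries in $[m]$ whose shape $\mu$ satisfies, for some $1\leq s\leq\min\{p,k\}$,
$$|\mu|=j+rs,\qquad \mu_1\leq k,\qquad \mu_{s+1}=\dots=\mu_{s+r}=s.$$
The $\ZZ$-graded Hilbert series of $S/I_t(X)$ is $h(q)/(1-q)^D$, where $h$ has degree $r\min\{p,k\}$ and is symmetric if $m=n$.
\item[(F2)] (\cite[Theorem 3.5]{BV}.) The complex $F$ remains a resolution when $X$ is specialized to a matrix over a regular ring whose $t$-minors generate an ideal of codimension $N$. So if $L$ is a row graded $m\times n$ matrix over $S$ and $I_t(L)$ has codimension $N$, then $S/I_t(L)$ is Cohen-Macaulay and has the multigraded Hilbert series of $S/I_t(X)$.
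\item[(F3)] (\cite[Theorem 3.5]{CDG4}.) The multidegree of $S/I_t(X)$, indexed by codimensions, is $\sum_{b\in\BB}\kappa_by^b$. Hence, for $L$ as in (F2), each $P_b$ with $b\in\BB$ is a minimal prime of $\gin_\tau(I_t(L))$. The corresponding primary component, denoted by $Q_b$, has length $\kappa_b$.
\item[(F4)] (\cite{KS} and \cite[Theorem A]{CCC}.) The radical of $\gin_\tau(I_t(X))$ is equidimensional and Cohen-Macaulay. In particular it equals $J$.
\end{itemize}

For a monomial $u$, let $\beta(u)_i$ be the largest $j\in\{0,\dots,k\}$ such that none of $x_{i1},\dots,x_{ij}$ divides $u$. For $\beta\in\{0,\dots,k\}^m$ set
$$w_\beta=\prod_{i\,:\,\beta_i<k}x_{i,\beta_i+1}.$$
The monomials with $\beta(u)=\beta$ are the products of $w_\beta$ with monomials in the variables outside $P_\beta$. One has $u\in J$ if and only if $|\beta(u)|<N$, that is, $\sum_i(k-\beta(u)_i)>rk$.

\begin{lemma}\label{radical}
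The $\ZZ$-graded Hilbert series of $S/J$ is $\bar h(q)/(1-q)^D$, where
$$\deg\bar h\leq\min\{m-1,rk\},\qquad h\equiv\bar h \bmod q^{t+1},\qquad h(1)-\bar h(1)=\sum_{b\in\BB}(\kappa_b-1).$$
\end{lemma}

\begin{proof}
Grouping the monomials outside $J$ according to $c_i=k-\beta(u)_i$ gives
$$\bar h=\sum_{c\in\{0,\dots,k\}^m,\ |c|\leq rk}q^{|\Supp(c)|}(1-q)^{rk-|c|}.$$
Thus $\deg\bar h\leq rk$ and $\bar h(1)=|\BB|$, while $h(1)=\sum\kappa_b$ by (F3). With $G=1-(1-q)\zeta$, the polynomial $\bar h$ is the coefficient of $\zeta^{rk}$ in
$$\frac{(1+q\zeta+\dots+q\zeta^k)^m}{G}=\sum_{j=0}^m\binom mj\frac{(-q\zeta^{k+1})^jG^{m-1-j}}{(1-\zeta)^m}.$$
Only the terms with $j<r$ contribute, and they have degree $m-1$ in $q$. Finally, $J$ has no elements of degree less than $t$. Its monomials of degree $t$ are the $\prod_{i\in A}x_{ia_i}$ with $|A|=t$ and $\sum a_i\leq n$. There are $\binom mt\binom nt$ of them, as many as the $t$-minors.
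\end{proof}

\section{Minors of any size: the primary components}\label{anysize}

Fix $b\in\BB$ and set $z_{ij}=x_{ij}/x_{i,b_i+1}$ for $j\leq b_i$. A term order $\tau$ extends to Laurent monomials, and so induces a term order $\tau_b$ on $K[z_{ij}]$. When $\kappa_b-1\leq N$, we say that the $\kappa_b-1$ variables $x_{ij}\in P_b$ with the smallest $z_{ij}$ are \emph{marked at $b$}. We list the rows with $b_i>0$ by increasing $b_i$, breaking ties by increasing $i$. We call this the \emph{$b$-order} and denote its first row by $l(b)$.

By \emph{revlex} we mean the degree reverse lexicographic order with
$$x_{11}>x_{21}>\dots>x_{m1}>x_{12}>x_{22}>\dots>x_{mn}.$$
By $\sigma$ we denote a term order that refines a positive weight $\omega$ with
$$\omega(x_{ij})-\omega(x_{i,j+1})=m(n+j)+i.$$

\begin{thm}\label{components}
Let $m,n,t$ be arbitrary and $b\in\BB$. The component $Q_b$ of $\gin_\tau(I_t(X))$ has the following description.
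\begin{itemize}
\item[(1)] If $\tau$ is any lexicographic order and $x$ is the smallest variable in $P_b$, then $Q_b$ is generated by $x^{\kappa_b}$ and the other variables of $P_b$.
\item[(2)] If $\tau$ is revlex, then $Q_b$ contains all the variables of $P_b$ outside row $l(b)$.
\item[(3)] If $\tau=\sigma$ and $|\Supp(b)|\geq\kappa_b-1$, then the marked variables are the $x_{ib_i}$ for the first $\kappa_b-1$ rows in the $b$-order, and $Q_b$ is generated by $P_b^2$ and the unmarked variables of $P_b$.
\end{itemize}
\end{thm}

The proof rests on two lemmas. Let $\PP_b=\prod_i\PP^{b_i}\subseteq(\PP^{n-1})^m$ be defined by $x_{ij}=0$ for $j>b_i+1$. For $L$ as in (F2) and $g$ general, let $Z_b$ be the subscheme of $\PP_b$ defined by $g(I_t(L))$. By (F2) and (F3) it is finite of length $\kappa_b$. Since $g$ is general, it lies in the affine chart with coordinates $z_{ij}$. We write $\OO(Z_b)=K[z_{ij}]/I(Z_b)$, and call a monomial in the $z_{ij}$ \emph{standard} if it is not in $\inid_{\tau_b}(I(Z_b))$.

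\begin{lemma}\label{local}
The ideal $Q_b$ is generated by the monomials obtained from $\inid_{\tau_b}(I(Z_b))$ by replacing each $z_{ij}$ with $x_{ij}$.
\end{lemma}

\begin{proof}
Let $\phi$ send $x_{ij}$ to $z_{ij}$, $1$, or $0$ according as $j\leq b_i$, $j=b_i+1$, or $j>b_i+1$. Then $I(Z_b)=\phi(g(I_t(L)))$. Generators of $Q_b$ are obtained from the monomials $u\in\gin_\tau(I_t(L))$ by setting the variables outside $P_b$ equal to $1$. By the Borel property, it suffices to use those $u$ with $\phi(u)\neq0$. Write such a $u$ as $\inid_\tau(f)$ with $f\in g(I_t(L))$ multigraded. Then $\phi(u)=\inid_{\tau_b}(\phi(f))$. This gives one inclusion, and both ideals have colength $\kappa_b$.
\end{proof}

For $L=X$ there are general subspaces $W_i\subseteq K^n$ of dimension $b_i+1$ such that $Z_b$ consists of the points $([v_1],\dots,[v_m])\in\prod\PP(W_i)$ of rank at most $r$. The $x_{ij}$ with $j\leq b_i+1$ are general coordinates on $W_i$. Thus $Z_b$ is the solution set of a special Schubert problem. Counting dimensions of pairs of solutions, as we do next, is the method used by Sottile and White \cite{SW} to study Galois groups of such problems.

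\begin{lemma}\label{injective}
Let $L=X$. Then $Z_b$ is reduced, and its projection to $\PP(W_l)$ is injective for every $l$ with $b_l>0$.
\end{lemma}

\begin{proof}
By Kleiman's theorem \cite{Kl}, $Z_b$ is reduced and lies in the dense open subset of the determinantal variety on which any $r$ of the $v_i$ are independent. Suppose that $v\neq v'$ are points of $Z_b$ and that $A=\{i:[v_i]=[v_i']\}$ contains $l$. Let $U,U'$ be the $r$-dimensional spaces spanned by the two tuples. If $U=U'$, then some $W_i\cap U$ has dimension at least $2$ and $Z_b$ is infinite. Hence $\dim U\cap U'=r-\delta$ with $1\leq\delta\leq k$. The $v_i$ with $i\in A$ lie in $U\cap U'$, so $|A|\leq r-\delta$.

We count the configurations $(U,U',v,v',(W_i))$ with given $\delta$ and $A$. The pair $(U,U')$ depends on $rk+\delta(r-\delta+k)$ parameters. For $i\in A$, the point $[v_i]$ depends on $r-\delta-1$ parameters and imposes $n-1-b_i$ conditions on $W_i$. For $i\notin A$, the two points depend on $2(r-1)$ parameters and impose $2(n-1-b_i)$ conditions. Since $\sum_i(b_i-k)=-rk$, the dimension of the space of configurations minus that of the space of all $(W_i)$ is at most
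\begin{multline*}
rk+\delta(r-\delta+k)+\sum_{i\in A}(b_i-k-\delta)+2\sum_{i\notin A}(b_i-k)\\
=-(r-\delta-|A|)(k-\delta)-\sum_{i\in A}b_i<0.
\end{multline*}
So no such configuration exists for general $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
By Lemma~\ref{local} we have to find the standard monomials. By Lemma~\ref{injective}, each $z_{ij}$ separates the points of $Z_b$ and therefore generates the algebra $\OO(Z_b)$.

(1) Here $\tau_b$ is lexicographic, with the $z_{ij}$ ordered like the $x_{ij}$. If $z$ is the smallest variable, then $1,z,\dots,z^{\kappa_b-1}$ are the $\kappa_b$ smallest monomials, and they form a basis of $\OO(Z_b)$.

(2) Let $z^\alpha$ involve only row $l=l(b)$, and let $z^\gamma$ involve some other row. Let $i$ be the last row in the $b$-order that occurs in $z^\gamma$. The smallest variable of $S$ occurring in $z^\alpha/z^\gamma$ is $x_{i,b_i+1}$, and its exponent is positive. Hence $z^\alpha<z^\gamma$. The monomials in row $l$ span $\OO(Z_b)$, so all the standard monomials are among them. For later use, note that the same comparison shows that $\tau_b$ refines the degree on row $l$.

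(3) Each difference $\omega(x_{ij})-\omega(x_{i,j+1})$ is smaller than the sum of any two of them. So the smallest monomials after $1$ are the $z_{ib_i}$, in the $b$-order. It suffices to show that $1$ and the first $\kappa_b-1$ of them are linearly independent. Now $z_{ib_i}=\lambda/\lambda'$ for general linear forms $\lambda,\lambda'$ on $W_i$. As these forms vary, the functions $\lambda/\lambda'$ span $\OO(Z_b)$. Indeed, the points of $Z_b$ have distinct images in $\PP(W_i)$, so the evaluations at them have distinct poles as functions of $\lambda'$. Thus we can choose the coordinates one row at a time, so that each $z_{ib_i}$ lies outside the span of the previous functions.
\end{proof}

\begin{rmk}
By (1), every lex generic initial ideal of $I_t(X)$ has a minimal generator of degree at least $\max_b\kappa_b$. For the $3$-minors of a $(2n-4)\times n$ matrix this bound is the Catalan number $\frac1{n-1}\binom{2n-4}{n-2}$.
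\end{rmk}

\section{Non-maximal minors: the Cohen-Macaulay cases}\label{cm}

Let $L$ be a row graded $m\times n$ matrix such that $I_t(L)$ has codimension $N$. We consider three cases:
\begin{itemize}
\item[(a)] $m=n=t+1\geq4$ and $\tau$ is any term order;
\item[(b)] $t=3$, $\min\{m,n\}=4$, and $\tau$ is revlex;
\item[(c)] $n=5$, $t\in\{3,4\}$, $m>t$, $L=X$, and $\tau=\sigma$.
\end{itemize}
For $\beta\in\{0,\dots,k\}^m$ with $d(\beta)=N-|\beta|>0$, let $M(\beta)$ be the set of rows $i$ such that $b=\beta+d(\beta)e_i$ belongs to $\BB$ and $x_{i,\beta_i+1}$ is marked at $b$.

\begin{thm}\label{main}
In each of the cases {\rm(a)}, {\rm(b)}, and {\rm(c)} the following hold.
\begin{itemize}
\item[(1)] The ring $S/\gin_\tau(I_t(L))$ is Cohen-Macaulay.
\item[(2)] The generic initial ideal is
$$\gin_\tau(I_t(L))=\sum_{|\beta|<N}\ w_\beta\prod_{i\in M(\beta)}(x_{i,\beta_i+1},\dots,x_{i,\beta_i+d(\beta)}),$$
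where an empty product is the unit ideal.
\item[(3)] Its irredundant primary decomposition is $\bigcap_{b\in\BB}Q_b$, where
$$Q_b=P_b^2+(x_{ij}\in P_b : x_{ij}\mbox{ is not marked at }b).$$
\end{itemize}
\end{thm}

\begin{rmk}\label{square}
In case (a), number the rows so that $x_{11}/x_{12}<\dots<x_{n1}/x_{n2}$. Here $(k^p)=(2,2)$, so $\kappa_b=2$ if $b$ is the indicator vector of a set of four rows, and $\kappa_b=1$ otherwise. The marked variable is $x_{i1}$, where $i$ is the first of the four rows. Hence $M(\beta)$ is empty unless $\beta$ is the indicator vector of a set $A$ of three rows, and then $M(\beta)=\{i:i<\min A\}$. Statement (2) becomes
\begin{align*}
\gin_\tau(I_{n-1}(L))={}&\Big(\prod_{i\in A}x_{ia_i} : |A|=n-1,\ \sum_{i\in A}a_i\leq n\Big)\\
&+\Big(\prod_{i\in A}x_{i2}\prod_{i\notin A}x_{i1}\prod_{i<\min A}x_{i1} : |A|=3\Big).
\end{align*}
Thus $I_{n-1}(L)$ has exactly $n!/6$ generic initial ideals, one for each ordered choice of the first $n-3$ rows. For $n=4$ and $A=\{2,3,4\}$ one finds the generator $x_{11}^2x_{22}x_{32}x_{42}$ observed in \cite{CDG3}.
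\end{rmk}

In case (b), suppose that $\kappa_b\geq2$. Then
\begin{equation}\label{four}
\mbox{all the $b_i$ are positive, and exactly four of them are less than $k$.}
\end{equation}
Indeed, for $n=4$ the content $(k-b_i)_i$ of the shape $(2,2)$ must consist of four ones and zeros. For $m=4$, both $b$ and $(k-b_i)_i$ are contents for the shape $(k,k)$, and a content with at most three nonzero entries admits at most one tableau of this shape.

\begin{lemma}\label{span}
Let $\kappa_b\geq2$. In case {\rm(a)} let $l$ be any row with $b_l=1$, and in case {\rm(b)} let $l=l(b)$. Then $1,z_{l1},\dots,z_{lb_l}$ span $\OO(Z_b)$.
\end{lemma}

\begin{proof}
By (F2), $F$ gives a resolution of $\OO_{Z_b}$ by sums of line bundles on $\PP_b$. We need the vanishing of $H^1$ of the ideal sheaf of $Z_b$ twisted by $e_l$. For this it suffices to show that $H^j(\PP_b,\OO(e_l-a))=0$ whenever $j\geq1$ and $S(-a)$ is a summand of $F_j$. Let $s\in\{1,2\}$ and $\mu$ be as in (F1).

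In case (a), $\PP_b=(\PP^1)^4$. If $s=1$, then $\mu$ is a hook with $n-1$ or $n$ rows and at most two columns, so at most two entries of $a$ differ from $1$. Hence $a_i=1$ for some $i\neq l$ with $b_i=1$. If $s=2$, then $a=(2,\dots,2)$. In both cases $\OO(e_l-a)$ has degree $-1$ on some factor $\PP^1$, so it has no cohomology.

In case (b), assume that the cohomology group is not zero. By the K\"unneth formula there is a set $B$ of rows with $\sum_{i\in B}b_i=j$, such that $(a-e_l)_i\geq b_i+1$ for $i\in B$ and $(a-e_l)_i\leq0$ for $i\notin B$. Let $A=\Supp(a)$, so that $B\subseteq A\subseteq B\cup\{l\}$. Then
$$2s=|a|-j\geq|A|\geq s+2,$$
and the first inequality is strict if $l\in B$. Hence $s=2$, $|A|=4$, $l\notin B$, and $a_i=b_i+1$ for $i\in B$. The first two columns of $\mu$ have length $4$, so $a_i\geq2$ for all $i\in A$. As $a_l\leq1$, we get $l\notin A$ and $A=B$. Thus $m>4$, and so $n=4$ and $k=2$. Now $a_i\leq\mu_1\leq2$ forces $b_i=1$ for $i\in A$. Since also $b_l<k$, this contradicts (\ref{four}).
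\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $I=I_t(L)$.

\emph{The components.} We first show that $Q_b$ has the form given in (3). This is clear if $\kappa_b=1$, so let $\kappa_b\geq2$. In cases (a) and (b), Lemma~\ref{span} gives $\kappa_b\leq b_l+1$. It also shows that $\kappa_b$ general linear forms in row $l$ restrict to a basis on $Z_b$. Hence $1$ and the last $\kappa_b-1$ of the $z_{lj}$ form a basis of $\OO(Z_b)$. These are the $\kappa_b$ smallest monomials: in (a) take for $l$ the row of the smallest variable, and in (b) use the comparison in the proof of Theorem~\ref{components}(2). Now apply Lemma~\ref{local}.

In case (c), $\kappa_b\geq2$ occurs only when the nonzero entries of $(k-b_i)_i$ are, up to order, as follows:
$$\begin{array}{c|ccc}
&(2,2,1,1)&(2,1,1,1,1)&(1,1,1,1,1,1)\\ \hline
t=3&\kappa_b=2&\kappa_b=3&\kappa_b=5\\
t=4&&\kappa_b=2&\kappa_b=5
\end{array}$$
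So Theorem~\ref{components}(3) applies.

\emph{Monomials outside the generic initial ideal.} In cases (a) and (c) the marked variables have the form $x_{ib_i}$, so $d(\beta)=1$ whenever $M(\beta)\neq\emptyset$. In case (b), a row $i\in M(\beta)$ is the unique position of the smallest entry of $\beta$. So in all cases
\begin{equation}\label{dichotomy}
d(\beta)=1\quad\mbox{or}\quad|M(\beta)|\leq1.
\end{equation}
For $i\in M(\beta)$ and $b=\beta+d(\beta)e_i$, let $\Sigma(\beta,i)$ be the set of monomials
$$w_\beta\cdot\prod_{i'\in M(\beta),\ i'<i}x_{i',\beta_{i'}+1}\cdot v,$$
where $v$ is a monomial in the $D$ variables outside $P_b$. By (\ref{dichotomy}), these are the monomials $u$ with $\beta(u)=\beta$ for which $i$ is the first row of $M(\beta)$ containing exactly one factor $x_{ij}$ of $u$ with $j\leq\beta_i+d(\beta)$. Factors are counted with multiplicity. Thus the sets $\Sigma(\beta,i)$ are pairwise disjoint and contained in $J$. A monomial of $\Sigma(\beta,i)$ has a single factor in $P_b$, which is marked, so it is not in $Q_b$.

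Let $\Sigma$ be the union of the sets $\Sigma(\beta,i)$ and of the monomials outside $J$. No element of $\Sigma$ lies in $\bigcap Q_b$, which contains $\gin_\tau(I)$. Moreover, the monomials outside $\Sigma$ are exactly those of the ideal in (2). The generating series of $\Sigma$ is $(\bar h+E)/(1-q)^D$, where
$$E=\sum_{\beta}q^{\deg w_\beta}\big(1+q+\dots+q^{|M(\beta)|-1}\big)$$
and the sum is over the $\beta$ with $M(\beta)\neq\emptyset$. Hence (2) and (3) follow once we prove that
$$\Delta=h-\bar h-E$$
is zero. The pairs $(\beta,i)$ with $i\in M(\beta)$ correspond bijectively to the pairs formed by some $b\in\BB$ and a variable marked at $b$. So $E(1)=\sum(\kappa_b-1)$, and $\Delta(1)=0$ by Lemma~\ref{radical}.

\emph{Case} (a). By Remark~\ref{square},
$$E=\sum_{i=1}^{n-3}\binom{n-i}3q^{n-1+i}.$$
By Lemma~\ref{radical}, $\bar h$ is the truncation of $h$ to degrees at most $n-1$. The polynomial $h$ is symmetric of degree $2n-4$. Since $I$ has codimension $4$ and is generated in degree $n-1$, the coefficient of $q^j$ in $h$ is $\binom{j+3}3$ for $j\leq n-2$. So the coefficient of $q^{n-1+i}$ is $\binom{n-i}3$, and $\Delta=0$.

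\emph{Case} (b). By (\ref{four}), $E$ is a constant times $q^4$. By (F1) and Lemma~\ref{radical}, so is $h-\bar h$. Since $\Delta(1)=0$, we get $\Delta=0$.

\emph{Case} (c). From the table above and Theorem~\ref{components}(3) we list the nonempty sets $M(\beta)$ according to the nonzero entries of $(k-\beta_i)_i$. The last column gives the contribution to $E$ of all arrangements of these entries on a fixed set of rows.
$$\begin{array}{c|l|l|l}
t&\mbox{entries}&M(\beta)&\\ \hline
3&(3,2,1,1)&\mbox{the $3$, if it precedes the $2$}&6q^4\\
3&(3,1,1,1,1)&\mbox{the $3$}&5q^5\\
3,4&(2,2,1,1,1)&\mbox{the $2$'s that precede all the $1$'s}&4q^5+q^6\\
3,4&(2,1,1,1,1,1)&\mbox{the $2$, if it is among the first four}&4q^6
\end{array}$$
Therefore
\begin{align*}
E&=6\tbinom m4q^4+\tbinom m5(9q^5+q^6)+4\tbinom m6q^6&&\mbox{for }t=3,\\
E&=\tbinom m5(4q^5+q^6)+4\tbinom m6q^6&&\mbox{for }t=4.
\end{align*}
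We now let $m$ vary and write $\Delta_m$ for $\Delta$. For $m\leq t$ we have $E=0$ and $\Delta_m=0$: for $m=t$ use (F1) and Lemma~\ref{radical}, and for $m<t$ both $I$ and $J$ are taken to be zero. The power series
$$\big(\HS(S/I,y)-\HS(S/J,y)\big)\prod_{i=1}^m(1-y_i)^r$$
is symmetric in $y_1,\dots,y_m$, and setting $y_m=0$ gives the same series for $m-1$ rows. Group its monomials by their support, set $y_i=q$, and multiply by $(1-q)^{rk}$. Together with the formulas for $E$, this gives
$$\Delta_m=\sum_s\binom ms\delta_s,$$
where $\delta_s$ is independent of $m$ and divisible by $q^s$. Each $\Delta_m$ is a polynomial of degree at most $rk=6$ that vanishes at $1$. By inversion, the same holds for each $\delta_s$. So $\delta_s=0$ for $s\geq6$, and it remains to treat $t<m\leq5$.

For $t=4$ and $m=5$ we are in case (a). For $t=3$, the polynomial $\Delta_m$ is divisible by $q^4$ and vanishes at $1$, so it is enough to see that it has degree at most $4$. This is clear for $m=4$. For $m=5$, the polynomial $h=1+9q+\cdots$ is symmetric of degree $6$, so it ends with $9q^5+q^6$, as $E$ does, while $\deg\bar h\leq4$. This proves (2) and (3).

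\emph{The Cohen-Macaulay property.} The sets $\Sigma(\beta,i)$ form a basis of $J/\gin_\tau(I)$. Order them by decreasing $|\beta|$ and then by increasing $i$. Let $u\in\Sigma(\beta,i)$ and $b=\beta+d(\beta)e_i$. Multiplication by a variable outside $P_b$ keeps $u$ in $\Sigma(\beta,i)$. Multiplication by a variable of $P_b$ either lowers $|\beta(u)|$, or adds a second factor of index at most $b_i$ in row $i$. In both cases the product lies in $\gin_\tau(I)$ or in a later set. Hence $J/\gin_\tau(I)$ has a finite filtration whose quotients are shifted copies of the rings $S/P_b$, and it is Cohen-Macaulay of dimension $D$. So is $S/J$ by (F4), and (1) follows.
\end{proof}

\section{Non-maximal minors: embedded components}\label{embedded}

We now show that the description in Theorem~\ref{main} cannot hold in general.

\begin{thm}\label{sharp}
Let $3\leq t<\min\{m,n\}$ and $I=I_t(X)$.
\begin{itemize}
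\item[(1)] For the revlex order the following are equivalent: $S/\gin(I)$ is Cohen-Macaulay; $\gin(I)$ has no embedded primes; at least two of the numbers $t-1$, $m-t+1$, $n-t+1$ are equal to $2$.
\item[(2)] If $n\geq6$, $t=n-1$, and $m=2n-4$, then $\gin_\tau(I)$ has an embedded prime for every term order $\tau$.
\end{itemize}
\end{thm}

For (1) we need an estimate. Write $N=am+\rho$ with $0\leq\rho<m$, and note that $a\leq k-1$. Let $b^*\in\BB$ be the vector whose first $\rho$ entries are $a+1$ and whose other entries are $a$.

\begin{lemma}\label{kostka}
If $r,p,k\geq2$ and at most one of them equals $2$, then $\kappa_{b^*}\geq\max\{a,1\}+2$.
\end{lemma}

\begin{proof}
Kostka numbers do not decrease when the content descends in the dominance order. Hence $f(r,p,k)=\kappa_{b^*}-1$ is the maximum of $\kappa_b-1$ on $\BB$. It is symmetric in $r$ and $p$. It is nondecreasing in $r$, as one sees by appending a zero to the content, and so also in $p$. It is superadditive in $k$, because Gelfand-Tsetlin patterns can be added and $|A+B|\geq|A|+|B|-1$ for nonempty finite sets of lattice points.

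For the shape $(k,k)$, the contents $(1,1,1,1,0)$, $(2,1,1,1,1)$, $(2,2,2,1,1)$, $(2,2,2,2,2)$ give $f(2,3,k)\geq1,2,3,5$ for $k=2,3,4,5$. The content $(1^6)$ gives $f(2,4,3)\geq4$ and $f(3,3,2)\geq4$. We must show that $f\geq\max\{a,1\}+1$, and for this $f\geq k$ is enough.

If $r,p\geq3$, then $f\geq4\lfloor k/2\rfloor\geq k$. Otherwise $\min\{r,p\}=2$ and $k\geq3$. If $\max\{r,p\}\geq4$, then $f\geq4,4,5$ for $k=3,4,5$, and $f$ grows by at least $4$ when $k$ grows by $3$. So again $f\geq k$. If $\{r,p\}=\{2,3\}$, then $\max\{a,1\}\leq\lfloor3k/5\rfloor$. In this case $f\geq2,3,5,5,6$ for $k=3,\dots,7$, and $f$ grows by at least $5$ when $k$ grows by $5$. So $f\geq\lfloor3k/5\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By (F4), the absence of embedded primes means that $\gin_\tau(I)=\bigcap_{b\in\BB}Q_b$.

(1) If two of $r,p,k$ equal $2$, we are in case (a) or (b) of Theorem~\ref{main}. Suppose instead that at most one of them equals $2$ and that $\gin(I)=\bigcap Q_b$. Let $b=b^*$ and $l=l(b)$, and let $V\subseteq\OO(Z_b)$ be the span of $1,z_{l1},\dots,z_{lb_l}$. Let $\mathcal U$ be the set of monomials outside $\gin(I)$ that have degree $(1,\dots,1)$ and involve only the variables $x_{ij}$ with $j\leq b_i+1$. We estimate $|\mathcal U|$ in two ways.

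The variables $x_{ij}$ with $j>b_i+1$ form a final segment for revlex. So by \cite[Proposition 15.12]{E}, $\mathcal U$ is a basis in degree $(1,\dots,1)$ of the quotient of $S/g(I)$ by these variables. Since $p\geq2$, there is a row $i\neq l$ with $b_i>0$. The image in $\OO(Z_b)$ of the span of $\mathcal U$ contains $V+z_{i1}V$. By Lemma~\ref{kostka}, $\dim V\leq b_l+1<\kappa_b$. As $1\in V$ and $z_{i1}$ generates $\OO(Z_b)$, we have $z_{i1}V\not\subseteq V$. Hence $|\mathcal U|>\dim V$.

On the other hand, each $u\in\mathcal U$ lies outside $Q_{b'}$ for some $b'\in\BB$. Let $i=l(b')$. By Theorem~\ref{components}(2), $b'_j\leq\beta(u)_j\leq b_j$ for all $j\neq i$. If $b'\neq b$, then $b'_i>b_i$. Choose $j\neq i$ with $b'_j>0$. Then
$$b_i+1\leq b'_i\leq b'_j\leq b_j\leq b_i+1.$$
Thus $b'_i=b'_j$, which gives $i<j$. Also $b_i<b_j$, contradicting the definition of $b^*$. So $u\notin Q_b$. By Lemma~\ref{local} and Theorem~\ref{components}(2), $u$ corresponds to a standard monomial among $1,z_{l1},\dots,z_{lb_l}$. Hence $|\mathcal U|\leq\dim V$, a contradiction.

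(2) Here $k=2$ and $m=N=2r$ with $r\geq4$. Let $b=(1,\dots,1)$ and write $z_i$ for $z_{i1}$. Then $\kappa_b$ is the $r$-th Catalan number, so $\kappa_b>m+1$. Suppose that $\gin_\tau(I)=\bigcap_{b'\in\BB}Q_{b'}$. This ideal is generated by monomials in the variables $x_{i1},x_{i2}$. Let $H(a)$ be the number of monomials of degree $a\in\NN^m$ in these variables that lie outside it. By (F1), $\sum H(a)y^a$ is the quotient by $\prod(1-y_i)^2$ of a polynomial of degree at most $2$ in each $y_i$. So $H$ agrees with a polynomial on the set of all $a$ with positive entries.

If $b'_i=2$, then $Q_{b'}$ contains a power of $(x_{i1},x_{i2})$. Hence only $Q_b$ contributes to $H(a)$ when all the $a_i$ are large, and then $H(a)=\kappa_b$. It follows that $H(a)=\kappa_b$ for all $a$ with positive entries.

Let $z_l$ be the smallest variable for $\tau_b$. Take $a_l=1$ and the other $a_i$ large. Besides $b$, only the vectors $b'=b+e_l-e_j$ can contribute to $H(a)$. A monomial outside such a $Q_{b'}$ stays outside it when its part in row $j$ is changed arbitrarily. This would give $H(a)>a_j$, which is false for large $a_j$. So only $Q_b$ contributes. Thus all the $\kappa_b$ standard monomials have degree at most $1$ in $z_l$, and $z_l^2$ is not standard.

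The monomials smaller than $z_l^2$ are $1$ and some variables. So $z_l^2\in V_0+Kz_l$ in $\OO(Z_b)$, where $V_0$ is the span of $1$ and the $z_i$ with $i\neq l$. Keep the spaces $W_i$ and the coordinates in the other rows fixed, and vary the coordinates on $W_l$. Let $\xi$ be an affine coordinate on $\PP(W_l)$ that is finite on $Z_b$. It separates the points by Lemma~\ref{injective}. Up to an affine substitution, $z_l$ is the function $v(\alpha)=1/(\xi-\alpha)$ with $\alpha\in K$ general. Then
$$\frac{dv}{d\alpha}=v(\alpha)^2\in V_0+Kv(\alpha)$$
for general $\alpha$. In characteristic zero, this forces the images of the $v(\alpha)$ in $\OO(Z_b)/V_0$ to span a space of dimension at most $1$. But the $v(\alpha)$ span $\OO(Z_b)$. Hence $\kappa_b\leq\dim V_0+1\leq m+1$, a contradiction.
\end{proof}

\begin{rmk}
For maximal minors, \cite[Theorem 2.2]{CDG3} needs no assumption on the codimension. It expresses the generic initial ideal through the dimensions $b_L(A)$ of the column spans of the submatrices of $L$ with rows in $A$. No formula in these numbers exists for $3$-minors, even of $4\times4$ matrices. For $\lambda,\mu\in K\setminus\{0,1\}$ let
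$$L=\begin{pmatrix}
x_{11}&x_{12}&0&0\\
0&0&x_{21}&x_{22}\\
x_{31}&x_{32}&x_{31}&x_{32}\\
x_{41}&x_{42}&\lambda x_{41}&\mu x_{42}
\end{pmatrix}.$$
The rows parametrize four pairwise skew lines in $\PP^3$, so $b_L(A)=\min\{4,2|A|\}$ for all $A$. The transversals to the four lines correspond to the eigenlines of the diagonal matrix with entries $\lambda,\mu$. There are two of them if $\lambda\neq\mu$, and a one-parameter family if $\lambda=\mu$. Accordingly, $I_3(L)$ has codimension $4$ in the first case and $3$ in the second. In particular, the assumption on the codimension in Theorem~\ref{main} cannot be dropped.
\end{rmk}

\end{document}
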